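# An Avoided Critical Point at Finite n in a Uniform Non-Abelian Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak uniform non-Abelian gauge background can erase an ordering transition in three dimensions at finite $n$. The field is a single irreducible multiplet of rank $\ell$, with $n=2\ell+1$ components and fixed length at every site. Without the background it orders below a temperature independent of $\ell$. In a background of curvature $B$, with $\ell^{-1/14}\le B\ll1$, it has exactly one Gibbs state at every temperature $T\ge B^{\alpha}$, for any fixed $\alpha<1/2$. That state has exponentially decaying correlations and a finite relaxation time. The collapse of the ordering temperature, previously derived in the spherical approximation, thus occurs in an actual spin system. We obtain the same collapse for many copies of the icosahedral multiplets used for metallic glasses, and an explicit drop for the nearest-neighbor "soccer-ball" model.

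## I. Introduction

A geometrically frustrated material prefers a local arrangement that cannot be continued through flat space. Sethna, and Nelson and coworkers, described this by coupling a multipole order parameter to a frozen gauge field [1,2],

$$D_\mu=\partial_\mu-i\theta L_\mu ,$$

with non-commuting generators $L_\mu$. Nussinov [3] noticed that the low energy modes of such theories fill a shell in momentum space. In the spherical approximation, any $\theta\neq0$ then sends the continuum critical temperature to zero. He argued that this *avoided critical point* should persist in the full theory, because the multiplets have many components.

Two things stand between that calculation and a statement about spins. First, the spherical approximation is normally justified by many identical flavors, and an irreducible multiplet has no flavor index. Second, the approximation is blind to fluctuation induced first order transitions [4] and to glassy states. The generalized Mermin-Wagner inequality of [3] leaves both possibilities open.

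Here we overcome both difficulties, in a regime where $n$ is finite but large compared with the inverse curvature.

The mechanism is as follows. Constant non-commuting potentials carry a field strength [5]. For a rank $\ell$ representation of $SO(3)$, each coherent state of the multiplet sees a magnetic field of magnitude $B=\theta^2\ell$, pointing along its own axis. All of these fields share one lowest Landau level. Its density of states is one dimensional, which keeps the spherical model massive down to very low temperature, as in a superconductor in a field [6]. We then show that a sufficiently massive spherical model forces the true Gibbs state to be unique. This step uses neither reflection positivity nor any internal symmetry.

## II. Definitions and Conventions

At each site of $\mathbb Z^3$ sits a vector $\phi_x\in\mathbb R^n$ with $|\phi_x|^2=n$. The Boltzmann weight is $e^{-H/T}$, where

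$$H=\tfrac12\langle\phi,V\phi\rangle,\qquad (V\phi)_x=6\,\mathbb E_z\big[\phi_x-R(z)\phi_{x+z}\big],\qquad R(z)=e^{-i\theta z\cdot L}.\tag{1}$$

The matrices $iL_\mu$ are real and antisymmetric. The average $\mathbb E_z$ runs over $z\in\{-1,0,1\}^3$, with independent coordinates of weights $\frac16,\frac23,\frac16$. For this standard isotropic stencil,

$$\mathbb E_z z_\mu z_\nu=\tfrac13\delta_{\mu\nu},\qquad \mathbb E_z z_\mu z_\nu z_\rho z_\sigma=\tfrac19(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}).\tag{2}$$

So Eq. (1) discretizes $\frac12|D_\mu\phi|^2$ and is rotationally invariant through fourth order in the gradient expansion. At $\theta=0$ it is an ordinary $O(n)$ ferromagnet. Its Fourier kernel is $v(k)=6\,\mathbb E_z[1-\cos z\cdot(k-\theta L)]$.

For a translation invariant $V$, let $E_0$ be the bottom of its spectrum and put

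$$I(r)=\frac1n\operatorname{tr}\big[(V-E_0+r)^{-1}\big]_{00}.\tag{3}$$

The spherical model has gap $r$ at temperature $1/I(r)$.

We call a system **disordered** if it has exactly one Gibbs state $\nu$ and there are finite $\tau,\xi$ such that

$$|\operatorname{Cov}_\nu(f,g)|\le \tau\, e^{-\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)/\xi}\,\|\nabla f\|\,\|\nabla g\|\tag{4}$$

for all smooth local $f,g$. Here $\|\nabla f\|^2=\sum_x\nu(|\nabla_xf|^2)$, with gradients taken along the spheres. For $f=g$, Eq. (4) says that the Langevin dynamics has relaxation time at most $\tau$.

A disordered system has no magnetic, helical, nematic or crystalline order, and no multiplicity of glassy pure states. We write $T_*$ for the infimum of the temperatures above which the system is always disordered.

Lattice distances are in the maximum norm. The constants $c,C>0$ do not depend on $n$, $\theta$ or $T$ unless we say so.

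## III. Earlier Large n Results in Brief

Avoided criticality was established for the Coulomb frustrated spherical model in [7] and studied by $1/n$ diagrams in [8]. For gauge backgrounds, the evidence in [3] and in the review [9] comes from spherical and fluctuation calculations.

The rigorous large $n$ results known to us concern $O(n)$ symmetric couplings:

- Kupiainen [10] proved a mass gap above the spherical critical temperature for the nearest-neighbor ferromagnet at large finite $n$. His proof uses reflection positivity.
- Shcherbina [11] proved convergence to the spherical model for general translation invariant couplings, and recent work [12] gives rates for the ferromagnet. Convergence as $n\to\infty$ does not exclude a transition at each finite $n$.
- The spectral gap criteria of [13,14] allow frustration, but require temperatures at or above the mean field scale.

None of these reaches a non-Abelian background below the transition temperature of the unfrustrated system.

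## IV. Non-perturbative Thermodynamics at Finite n

Our main statement is that

$$\boxed{\text{a background of vanishing curvature can drive }T_*\text{ from order one to zero.}}$$

**Theorem 1.** *Let $L_\mu$ be the generators of $SO(3)$ in the irreducible representation of integer rank $\ell\ge1$, so that $n=2\ell+1$. Put $B=\theta^2\ell$.*

*(a) There is $T_0>0$, independent of $\ell$, such that at $\theta=0$ the system has long range order for $T<T_0$.*

*(b) For every $\alpha\in(0,1/2)$ there is $B_\alpha>0$ such that, if*

$$\ell^{-1/14}\le B\le B_\alpha,$$

*the system is disordered at every $T\ge B^\alpha$, with $\xi\le CB^{-3/2}$ and $\tau\le CB^{-3}$.*

The transport around a plaquette differs from the identity by $O(B)$, so the frustration is weak in a gauge invariant sense. For example, $\theta=\ell^{-15/28}$ gives $T_*\le\ell^{-1/29}$ for large $\ell$, while $T_*\ge T_0$ at $\theta=0$.

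The passage from the spherical model to the spins rests on the following criterion, proved in Appendices B and C.

**Theorem 2.** *Let $K$ be a real symmetric matrix with $n\times n$ blocks $K_{xy}$, $x,y\in\mathbb Z^d$, that vanish for $|x-y|>\rho$, where $\rho\ge1$. Suppose that*

$$K\ge m>0,\qquad \sup_x\sum_y\|K_{xy}\|\le M,\qquad \operatorname{tr}(K^{-1})_{xx}=n\ \text{ for all }x.\tag{5}$$

*Put $\kappa=M/m$. If $n\ge C(d,\rho)\,\kappa^{3+d/2}$, the system with weight $e^{-\langle\phi,K\phi\rangle/2}$ is disordered, with $\tau=2/m$ and $\xi=3\rho\sqrt\kappa$.*

**Corollary.** *Let $V$ be translation invariant and of finite range. If $0<r\le1$ and $n\ge Cr^{-3-d/2}$, the system is disordered at every $T\ge1/I(r)$, with $\tau\le C/r$ and $\xi\le C/\sqrt r$. The constant depends only on $d$, the range and a bound on $\sum_y\|V_{0y}\|$.*

*Proof.* Choose $r'\ge r$ with $I(r')=1/T$ and set $K=(V-E_0+r')/T$. Adding a multiple of the identity does not change the Gibbs states. Eq. (5) holds with $m=r'/T$ and $\kappa\le1+C/r'$. Since $I(r')\ge1/(r'+C)$, we also have $m\ge r'/(r'+C)\ge cr$. ∎

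## V. The Phase Diagram of the Irreducible Multiplet

### A. No background

Across the plane $x_1=\frac12$, the coupling matrix of Eq. (1) has transverse Fourier transform proportional to $(2+\cos k_2)(2+\cos k_3)>0$. The same holds in the other directions, so the model is reflection positive.

The infrared bound [15] states that, on even tori, each spin component then has mean squared Fourier amplitude at most $T/v(k)$ for $k\ne0$. Long range order follows when $T<T_0$, where

$$\frac1{T_0}=\int\frac{d^3k}{(2\pi)^3}\frac1{v(k)}<\infty,\qquad v(k)=6\Big[1-\prod_\mu\frac{2+\cos k_\mu}{3}\Big].$$

This proves Theorem 1(a).

### B. Reduction to magnetic fields

Fix $\epsilon\in(0,\frac18]$ with $\frac12-2\epsilon>\alpha$. From now on constants may depend on $\epsilon$, and $B$ is small. Put

$$\eta=B^{3-4\epsilon},\qquad E_B=B-B^2/6 .$$

The hypothesis $\ell\ge B^{-14}$ gives $\theta\le B^{15/2}$. In estimating $I$ we may complexify $V$.

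The gauge transformation $\phi_x=R(-x)\psi_x$ replaces the link $R(z)$ by

$$U(x,z)=R(x)R(z)R(-x-z).$$

Apply the Baker-Campbell-Hausdorff formula in the group. It shows that $U$ differs from $\exp[-\frac i2\theta^2(x\times z)\cdot L]$ by a rotation through an angle $O(\theta^3(1+|x|)^3)$. In the rank $\ell$ representation this is an error $O(B\theta(1+|x|)^3)$ in norm. The bound is trivial when $\theta|x|>1$.

Let $|u\rangle$, $u\in S^2$, be the spin coherent states [16]. They satisfy $n\int|u\rangle\langle u|\,du=1$, with $du$ normalized. For $a\in\mathbb R^3$,

$$\big|\langle u|e^{ia\cdot L/\ell}|u\rangle-e^{ia\cdot u}\big|\le\frac{|a|}{\sqrt\ell},\qquad \Big\|e^{ia\cdot L/\ell}-n\!\int e^{ia\cdot u}|u\rangle\langle u|\,du\Big\|\le\frac{2|a|}{\sqrt\ell}.$$

The first bound holds because $a\cdot L/\ell$ has mean $a\cdot u$ and variance at most $|a|^2/2\ell$ in $|u\rangle$.

For the second, take $a$ along the third axis. Both operators are then diagonal in the basis $L_3|j\rangle=j|j\rangle$. Under the measure $n|\langle u|j\rangle|^2du$, the variable $(1+u_3)/2$ has the $\mathrm{Beta}(\ell+j+1,\ell-j+1)$ law. So $u_3$ has mean $j/(\ell+1)$ and variance at most $1/(2\ell+3)$, which gives the bound.

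Combining these estimates, and writing $\omega_u=e^{-iBu\cdot(x\times z)/2}$,

$$|\langle u|U|u\rangle-\omega_u|+\Big\|U-n\!\int\omega_u|u\rangle\langle u|\,du\Big\|\le C\theta(1+|x|)^3.\tag{6}$$

For $|x|\le CB^{-3/2}$, the right side is $O(B^3)$.

The phases $\omega_u$ are those of a scalar particle in the uniform field $b=Bu$:

$$(V_bf)(x)=6\,\mathbb E_z\big[f(x)-e^{-ib\cdot(x\times z)/2}f(x+z)\big].$$

Appendix A proves that, uniformly in the direction of $b$,

$$V_b\ge E_B-C\eta.\tag{7}$$

### C. The bottom of the spectrum

Suppose $\phi$ is supported in $|x|\le CB^{-3/2}$, and put $f_u(x)=\langle u|\psi_x\rangle$. Then $n\int\|f_u\|^2du=\|\phi\|^2$. By Eqs. (6) and (7),

$$\langle\phi,V\phi\rangle\ge n\!\int\langle f_u,V_{Bu}f_u\rangle\,du-CB^3\|\phi\|^2\ge(E_B-C\eta)\|\phi\|^2 .$$

By translation invariance, the same holds in every cube of that size.

For general $\phi$, take a smooth partition $\sum_i\chi_i^2=1$ on the scale $B^{-3/2}$. The localization error is

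$$\sum_i\langle\chi_i\phi,V\chi_i\phi\rangle-\langle\phi,V\phi\rangle=3\,\mathbb E_z\sum_{x,i}[\chi_i(x+z)-\chi_i(x)]^2\operatorname{Re}\langle\phi_x,R(z)\phi_{x+z}\rangle .$$

This is $O(B^3)\|\phi\|^2$. Therefore

$$E_0\ge E_B-C\eta.\tag{8}$$

### D. The spherical gap

Split $x$ into parts perpendicular and parallel to $u$. Take the trial field

$$F_x=g(x)\,R(-x)|u\rangle,\qquad g(x)=\exp\big(-B|x_\perp|^2/4-\eta x_\parallel^2/2\big).$$

By Poisson summation, the following Gaussian sums equal their integrals up to relative errors $O(e^{-c/B})$:

$$\|g\|^2\simeq\frac{2\pi}B\sqrt{\frac\pi\eta},\qquad \frac1{\|g\|^2}\sum_xg(x)\,\omega_u\,g(x+z)\simeq e^{-B|z_\perp|^2/4-\eta z_\parallel^2/4}.$$

Eq. (2) gives $\mathbb E_z|z_\perp|^2=\frac23$ and $\mathbb E_z|z_\perp|^4=\frac89$ for every $u$. Replacing $\langle u|U|u\rangle$ by $\omega_u$ changes the Rayleigh quotient by at most $C\theta\eta^{-3/2}\le CB^3$. Hence

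$$\langle F,VF\rangle=(E_B+O(\eta))\|g\|^2 .$$

Together with Eq. (8), this gives $\langle F,(V-E_0+\eta)F\rangle\le C\eta\|g\|^2$. Since $F_0=|u\rangle$, the Schwarz inequality yields

$$\langle u|\big[(V-E_0+\eta)^{-1}\big]_{00}|u\rangle\ge\frac1{C\eta\|g\|^2}.$$

Averaging over $u$,

$$I(\eta)\ge cB/\sqrt\eta=cB^{-1/2+2\epsilon}\ge B^{-\alpha}.$$

Finally, $n\ge B^{-14}\ge C\eta^{-9/2}$ for small $B$, because $\eta\ge B^3$. The Corollary with $r=\eta$ proves Theorem 1(b). ∎

## VI. Icosahedral and Soccer-Ball Backgrounds

In the rolling backgrounds of [1–3], $L_\mu=i(y_0\partial_\mu-y_\mu\partial_0)$ acts on harmonic polynomials of degree $l$ in four variables $y_0,\dots,y_3$. The icosahedral order parameter has $l=12$. The soccer-ball model of [3] has $l=1$ and nearest-neighbor couplings.

We fix $l\ge1$ and take $N$ copies of the multiplet under one length constraint, so that $n=(l+1)^2N$. Constants may now depend on $l$.

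**Theorem 3.** *(a) For the action (1), if $\theta>0$ is small and $N\ge C\theta^{-27}$, then $T_*\le C\theta$.*

*(b) Take $l=1$ and $(V\phi)_x=\sum_{z=\pm e_\mu}(\phi_x-R(z)\phi_{x+z})$. At $\theta=0$ the system orders for $T<1/\beta_0$, where $\beta_0=0.2527\ldots$ is the cubic lattice Green's function at the origin. Put*

$$\Delta\beta=\frac1{8\sqrt3\,\pi^2}\int_{S^2}\frac{d\Omega}{\sqrt{1-\sum_\mu u_\mu^4}}\ \ge\ \frac{\sqrt{5/6}}{2\pi}>0.145 .$$

*For each $\beta_1<\beta_0+\Delta\beta$ there are $\theta_1,C>0$ such that $T_*\le1/\beta_1$ whenever $0<\theta\le\theta_1$ and $N\ge C\theta^{-18}$. In particular, $T_*$ drops by more than a third.*

*Proof.* In both cases $v(k)\ge c|k|^2-C\theta^2$ and $E_0\le C\theta^2$. So the minima lie at $k=\theta p$ with $p$ bounded. There $v=\theta^2h(p)+O(\theta^4)$, where $h(p)=\sum_\mu(p_\mu-L_\mu)^2$.

(a) We first check that the lowest eigenvalue of $h$ is not minimal at $p=0$. Let $J$ generate the spatial rotations. The Casimir identity gives $h(0)=l(l+2)-J^2$, whose lowest eigenvalue is $l$.

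Let $\omega=y_0\pm iy_1$, with the sign chosen so that $L_1\omega^l=l\omega^l$. This state is annihilated by $J_{23}$. A quarter turn in the $01$ plane changes it only by a phase, and exchanges $L_\mu^2$ with $J_{1\mu}^2$ for $\mu=2,3$. The Casimir identity therefore gives $\langle h(le_1)\rangle=\langle L_2^2+L_3^2\rangle=l$. But

$$h(le_1)\,\omega^l=2l\,y_0\omega^{l-1}-l(l-1)(y_2^2+y_3^2)\omega^{l-2}$$

is not a multiple of $\omega^l$. So $h(le_1)$ has an eigenvalue below $l$.

By Eq. (2), $v(\theta p)$ is rotation covariant up to $O(\theta^6)$. There is consequently a sphere of radius at least $c\theta$ on which $v$ has an eigenvalue below $E_0+C\theta^6$.

For $q$ on that sphere, let $\psi$ be the corresponding unit eigenvector. The function $f(k)=\langle\psi,v(k)\psi\rangle-E_0$ is nonnegative and has bounded second derivatives. Hence $f(k)\le2f(q)+C|k-q|^2$.

So a layer of thickness $\theta^3$, and volume at least $c\theta^5$, carries eigenvalues below $E_0+C\theta^6$. This gives $I(\theta^6)\ge c/\theta$, and the Corollary applies.

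(b) The claim at $\theta=0$ is the infrared bound [15]. For $\theta>0$,

$$v(\theta p)=\theta^2h(p)-\frac{\theta^4}{12}\sum_\mu(p_\mu-L_\mu)^4+O(\theta^6).$$

For one copy, the lowest eigenvalue of $h$ is $p^2+2-\sqrt{1+4p^2}$. It is minimal at $|p|=p_0=\sqrt3/2$, where it is simple and has radial second derivative $3/2$.

In its eigenvector at $|p|=p_0$, we have $\langle L_\mu\rangle=p_\mu$ and $\langle L_\mu^2\rangle=\frac14+p_\mu^2$. Also $L_\mu^3=L_\mu$. Therefore

$$\sum_\mu\langle(p_\mu-L_\mu)^4\rangle=3\sum_\mu p_\mu^4+\text{const}.$$

Write $p=(p_0+\theta s)u$ with $|u|=1$. First order perturbation theory shows that the lowest eigenvalue of $(v-E_0)/\theta^4$ tends, locally uniformly, to

$$W(s,u)=\frac34s^2+\frac9{64}\Big(1-\sum_\mu u_\mu^4\Big).$$

Momenta with $|k|$ above a fixed cutoff contribute their $\theta=0$ value to $I$ in the limit. Removing the cutoff and using Fatou's lemma near the shell,

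$$\lim_{\sigma\downarrow0}\liminf_{\theta\to0}I(\sigma\theta^4)\ge\beta_0+\frac{p_0^2}{4(2\pi)^3}\int\frac{ds\,d\Omega}{W(s,u)}=\beta_0+\Delta\beta .$$

Apply the Corollary with $r=\sigma\theta^4$ and $\sigma$ small. The lower bound on $\Delta\beta$ follows from Jensen's inequality, since $\sum_\mu u_\mu^4$ has mean $3/5$. ∎

The angular term in $W$ shows that nearest-neighbor couplings split the shell at order $\theta^4$. The isotropic stencil removes that term.

## VII. Other Interactions

Let $v(k)$ be any finite range scalar kernel in $d\ge2$ that attains its minimum on a piece of smooth hypersurface. An example is $[2\sum_\mu(1-\cos k_\mu)-\Delta_0]^2$ with $0<\Delta_0<4d$.

Near the surface, $v-E_0\le C\,\mathrm{dist}^2$, so $I(r)\ge c/\sqrt r$. The Corollary then gives

$$T_*\le Cn^{-1/(d+6)}$$

for large $n$. Any Brazovskii transition in these models lies below this temperature.

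Theorem 2 does not assume translation invariance. It also covers non-uniform backgrounds, whenever site dependent multiples of the identity can be added to the kernel so that its hypotheses hold.

## VIII. Conclusions

**1)** A single irreducible multiplet in a uniform $SO(3)$ background has an ordering temperature at most $B^{\alpha}$, for any $\alpha<1/2$, when $\ell^{-1/14}\le B\le B_\alpha$. At $B=0$ the ordering temperature is of order one.

**2)** Above this bound the Gibbs state is unique and the equilibrium relaxation time is at most $CB^{-3}$. There is no Vogel-Fulcher divergence in this range.

**3)** The same collapse occurs for many copies of the icosahedral multiplets. The nearest-neighbor soccer-ball model with many copies loses more than a third of its ordering temperature.

**4)** All of these results require $n$ to be large compared with the inverse frustration, and the exponents are not optimized. We make no claim about $\theta\to0$ at fixed $n$, about a single 169-component multiplet, or about temperatures below our bounds.

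## Appendix A: The Lowest Landau Level on the Lattice

We prove Eq. (7). Weak field expansions of this type are classical for Harper's operator [17]. We need one that is uniform in the direction of a three dimensional field.

On $L^2(\mathbb R^3)$, let $P=-i\nabla-\frac12b\times x$ and

$$\mathcal V=6\,\mathbb E_z(1-e^{iz\cdot P}).$$

This operator is a direct integral over the shifted lattices $\mathbb Z^3+y$. Each fiber is gauge equivalent to $V_b$, so it suffices to bound $\mathcal V$.

### 1. A quartic minorant

The commutators $[P_\mu,P_\nu]=i\epsilon_{\mu\nu\lambda}b_\lambda$ are scalars, and $h=P^2\ge B$. Summing over repeated indices,

$$P_\mu hP_\mu=h^2+2B^2,\qquad P_\mu P_\nu P_\mu P_\nu=h^2+B^2.$$

Eq. (2) thus gives $\mathbb E_z(z\cdot P)^4=(h^2+B^2)/3$.

Use $1-\cos t\ge t^2/2-t^4/24$, and note that $\mathcal V$ is unchanged under $P\to P-2\pi j$ for $j\in\mathbb Z^3$. We obtain

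$$\mathcal V\ge h_j-\frac{h_j^2+B^2}{12},\qquad h_j=(P-2\pi j)^2,\tag{A1}$$

as forms on the domain of $h_j$. The right side is increasing for $B\le h_j\le6$ and equals $E_B$ at $h_j=B$.

### 2. Localization in momentum

Put $\delta=B^\epsilon$. Let $\chi(t)=\chi_0(t/\delta)$ be smooth, equal to one for $|t|\le\delta/2$ and zero for $|t|\ge\delta$. Choose it so that the functions $\chi(t-2\pi j)$, $j\in\mathbb Z$, together with one periodic function $\bar\chi$, form a family $\{\chi_i\}$ with $\sum_i\chi_i^2=1$ and $|\chi_i'|\le C/\delta$.

The operator $e^{iz\cdot P}$ shifts $P_\mu$ by a scalar $s$ with $|s|\le\sqrt3B$. Hence

$$\sum_i\chi_i(P_\mu)\,\mathcal V\,\chi_i(P_\mu)=\mathcal V+3\,\mathbb E_z\,e^{iz\cdot P}D_z(P_\mu),\qquad D_z(t)=\sum_i[\chi_i(t+s)-\chi_i(t)]^2 .$$

The function $D_z$ is at most $CB^2/\delta^2$ and vanishes within $\delta/4$ of $2\pi\mathbb Z$. So the last term is unchanged when multiplied on both sides by the projection onto $\operatorname{dist}(P_\mu,2\pi\mathbb Z)\ge\delta/8$. That projection is at most $C\delta^{-2}(1-\cos P_\mu)\le C\delta^{-2}\mathcal V$. Therefore

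$$\sum_i\chi_i(P_\mu)\,\mathcal V\,\chi_i(P_\mu)\le(1+CB^2\delta^{-4})\,\mathcal V.\tag{A2}$$

Split a unit vector $f$ in this way for $\mu=1$. Split the pieces that do not carry $\bar\chi$ again for $\mu=2$, and then for $\mu=3$. The squared norms of all pieces sum to one.

A piece whose last factor is $\bar\chi$ has Rayleigh quotient at least $c\delta^2\ge E_B$. The remaining pieces are

$$f_j=\chi(P_3-2\pi j_3)\,\chi(P_2-2\pi j_2)\,\chi(P_1-2\pi j_1)\,f .$$

### 3. The high energy tails

Apply $h_j^q$ to $f_j$, and move each factor $P_\mu-2\pi j_\mu$ to its own cutoff. There it costs a factor $\delta$. Each commutator met on the way differentiates another cutoff and costs $B/\delta\le\delta$.

Thus $h_j^qf_j$ is a sum of a bounded number of products of the same form as $f_j$. In each, the three functions are independent of $j$ and supported in $[-\delta,\delta]$, and the product of their suprema is at most $C_q\delta^{2q}$. Summing over $j_3,j_2,j_1$ in turn and using the disjoint supports,

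$$\sum_j\|h_j^qf_j\|^2\le C_q\delta^{4q}.$$

Choose $q$ with $2q\epsilon\ge3$. The tails $t_j=1_{h_j>6}f_j$ then satisfy $\sum_j\|t_j\|^2\le CB^6$.

Apply Eq. (A1) to $f_j-t_j$. Since $\mathcal V$ is bounded,

$$\sum_j\langle f_j,(\mathcal V-E_B)f_j\rangle\ge-C\sum_j\|f_j\|\,\|t_j\|\ge-CB^3 .$$

Three uses of Eq. (A2) now give

$$(1+CB^2\delta^{-4})^3\langle f,\mathcal Vf\rangle\ge E_B-CB^3 .$$

Since $B^3\delta^{-4}=\eta$, this is Eq. (7). ∎

## Appendix B: An Inequality for the Local Lagrange Multiplier

In this appendix and the next, we allow one or two spins per lattice site. Indices $x,y,z$ label spins, and $|x-y|$ is the distance between their sites.

Assume Eq. (5). The trace condition implies $M\ge1$, so $1/m\le\kappa$. Put

$$G=K^{-1},\qquad \gamma=\frac1{3\rho\sqrt\kappa},\qquad S=\sup_x\sum_ye^{-\gamma|x-y|}\le C(d,\rho)\,\kappa^{d/2}.$$

Let $\nu$ be any Gibbs state.

### 1. Exponential weights

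Suppose $|\log a_x-\log a_y|\le\gamma|x-y|$, and let $K^a_{xy}=(a_x/a_y)K_{xy}$, as in [18]. By Schur's test,

$$\|K^a-K\|\le M(e^{\gamma\rho}-1)\le\tfrac12\sqrt{mM}.$$

The symmetric part of $K^a-K$ has norm at most $M(\cosh\gamma\rho-1)\le m/16$. Hence, for $\zeta\in\ell^2$,

$$\langle\zeta,K^a\zeta\rangle\ge\tfrac{15}{16}\langle\zeta,K\zeta\rangle,\qquad \|K^a\zeta\|^2\le\tfrac94M\langle\zeta,K\zeta\rangle\le3M\langle\zeta,K^a\zeta\rangle.\tag{B1}$$

In particular, $K^a$ is invertible.

### 2. The inequality

Define

$$w_x=\frac{n-1-\phi_x\cdot(K\phi)_x}{n},\qquad |w_x|\le2M .$$

This is the deviation of the local Lagrange multiplier from its spherical value. We show that it is small even against an arbitrary weight, at the price of a gradient term. Bounds of this form are known as Lyapunov conditions [19].

**Lemma.** *Let $\Lambda$ be finite and $x\in\Lambda$. Let $u_x(\phi)$ be a smooth local function with values tangent to the sphere at $\phi_x$. Then*

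$$\nu(w_x^2|u_x|^2)\le\frac{24M}n\Big[\kappa S\,\nu(|u_x|^2)+\frac1m\nu(|\nabla^\Lambda u_x|^2)\Big]+e_\Lambda(x)\,\nu(|u_x|^2).\tag{B2}$$

*Here $\nabla^\Lambda$ is the covariant derivative in the spins of $\Lambda$, and $e_\Lambda(x)\le C(n,K)\sum_{z\notin\Lambda}e^{-\gamma|x-z|/2}$.*

*Proof.* Let $Q_z$ project onto the tangent space at $\phi_z$. For a smooth vector field $Y$ and a smooth function $F$, integration by parts on the sphere at $z$ gives

$$\nu(Y_z\cdot\nabla_zF)=-\nu(F\,D_z),\qquad D_z=\operatorname{tr}\Big(Q_z\frac{\partial Y_z}{\partial\phi_z}\Big)-(K\phi)_z\cdot Y_z-w_z\,\phi_z\cdot Y_z .$$

We choose

$$a_y=e^{-\gamma|x-y|/2},\qquad Y=G(a^2w\phi).$$

Equivalently, $Y=a\zeta$, where $\zeta\in\ell^2$ solves $K^{1/a}\zeta=aw\phi$. Put

$$\mathcal B=\sum_zw_z\,\phi_z\cdot Y_z=\langle\zeta,K^{1/a}\zeta\rangle .$$

Eq. (B1) gives

$$nw_x^2\le\|aw\phi\|^2\le3M\mathcal B,\qquad \|Y\|^2\le\|\zeta\|^2\le2\mathcal B/m.\tag{B3}$$

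Also $|D_z|\le C(n,K)\,a_z$, so the sums below converge absolutely.

The first two terms of $D_z$ sum to

$$\sum_z\operatorname{tr}\Big(Q_z\frac{\partial Y_z}{\partial\phi_z}\Big)=\sum_ya_y^2\Big[w_y\operatorname{tr}(Q_yG_{yy})+\sum_z\nabla_zw_y\cdot G_{zy}\phi_y\Big],$$

$$\sum_z(K\phi)_z\cdot Y_z=n\sum_ya_y^2w_y .$$

By the trace condition in Eq. (5), $\operatorname{tr}(Q_yG_{yy})=n-\phi_y\cdot G_{yy}\phi_y/n$. So *the terms of order $n$ cancel*, leaving

$$\sum_zD_z=-\mathcal B+\sum_ya_y^2s_y,\qquad s_y=-\frac{w_y}n\,\phi_y\cdot G_{yy}\phi_y+\sum_z\nabla_zw_y\cdot G_{zy}\phi_y .$$

Since $\|G_{zy}\|\le1/m$ and $\sum_z|\nabla_zw_y|\le2M/\sqrt n$, we have $|s_y|\le4\kappa$.

Multiply by $|u_x|^2$ and integrate by parts for $z\in\Lambda$. This gives

$$\nu(\mathcal B|u_x|^2)\le\Big(4\kappa S+C(n,K)\sum_{z\notin\Lambda}a_z\Big)\nu(|u_x|^2)+2\nu\big(|u_x|\,\|Y\|\,|\nabla^\Lambda u_x|\big).$$

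By Eq. (B3), the last term is at most

$$\tfrac12\nu(\mathcal B|u_x|^2)+\frac4m\nu(|\nabla^\Lambda u_x|^2).$$

Absorb the first part on the left and use $w_x^2\le3M\mathcal B/n$. ∎

## Appendix C: Decay of Correlations and Uniqueness

We use three standard facts [20, Chapter 7]:

- A Gibbs state is extremal exactly when it is tail trivial.
- The product of two extremal states is extremal for the uncoupled pair of systems.
- Every Gibbs state is a mixture of extremal ones.

### 1. Every extremal state obeys Eq. (4)

Assume $n\ge200\kappa^3S$, and let $\nu$ be extremal. The argument combines Eq. (B2) with the Bochner and Helffer-Sjöstrand method [21].

Let $\mathcal P_t^\Lambda$ be the Langevin semigroup for the spins in a finite set $\Lambda$, with the other spins frozen. It is symmetric in $L^2(\nu)$. For smooth local $f$, put

$$u_x(t)=\nabla_x\mathcal P_t^\Lambda f\quad(x\in\Lambda).$$

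The Dirichlet form decreases in time, so $\|u(t)\|\le\|\nabla f\|$ in $L^2(\nu)$.

Each sphere has Ricci curvature $(n-2)/n$. Adding the Hessian of $\frac12\langle\phi,K\phi\rangle$ on the product of spheres gives the tensor $K+w-1/n$ on tangent vectors.

Take weights $a$ as in Eq. (B1), with $a_x\to0$ at infinity. Bochner's formula reads

$$-\frac12\frac d{dt}\|au\|^2=\sum_xa_x^2\,\nu(|\nabla^\Lambda u_x|^2)+\nu\langle au,K^aau\rangle+\sum_xa_x^2\,\nu\big((w_x-\tfrac1n)|u_x|^2\big).$$

Insert $w_x\ge-m/4-w_x^2/m$ and apply Eq. (B2) at each $x$. Our assumption on $n$ gives

$$\frac{24\kappa}{nm}\le1,\qquad \frac{24\kappa^2S+1}{n}\le\frac m8 .$$

The first inequality lets the gradient terms be absorbed. What remains is

$$-\frac12\frac d{dt}\|au\|^2\ge\Big(\frac{15}{16}-\frac14-\frac18\Big)m\,\|au\|^2-\frac1m\sup_{x\in\Lambda}\big(a_x^2e_\Lambda(x)\big)\|\nabla f\|^2 .$$

The supremum tends to zero as $\Lambda$ exhausts the lattice. Therefore

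$$\|au(t)\|\le e^{-mt/2}\|a\nabla f\|+\varepsilon_\Lambda,\tag{C1}$$

where $\varepsilon_\Lambda\to0$ uniformly in $t$.

For $g$ supported in $\Lambda$, it follows that

$$|\nu(gf)-\nu(g\mathcal P^\Lambda_tf)|=\Big|\int_0^t\nu\langle\nabla g,u(s)\rangle\,ds\Big|\le\|a^{-1}\nabla g\|\Big(\frac2m\|a\nabla f\|+t\varepsilon_\Lambda\Big).\tag{C2}$$

Let $\Lambda$ exhaust the lattice, and let $t\to\infty$ slowly enough that $t\varepsilon_\Lambda\to0$. The functions $\mathcal P^\Lambda_tf$ are bounded, and by Eq. (C1) each of their gradients tends to zero in $L^2(\nu)$.

On any fixed finite set of spins, the conditional measure has a density bounded above and below. It therefore satisfies a Poincaré inequality, uniformly in the outside spins. So every weak limit of $\mathcal P^\Lambda_tf$ is independent of the spins in that set. Such a limit is tail measurable, and hence equals the constant $\nu(f)$. The left side of Eq. (C2) thus tends to $|\operatorname{Cov}_\nu(f,g)|$.

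Let $D$ be the distance between the supports of $f$ and $g$. For a large constant $A$, choose

$$\log a_x=\min\{\gamma\operatorname{dist}(x,\operatorname{supp}f),\ \gamma D,\ A-\gamma|x|\}.$$

Then $a=1$ on the support of $f$ and $a=e^{\gamma D}$ on the support of $g$. This proves Eq. (4) with $\tau=2/m$ and $\xi=1/\gamma$.

### 2. There is only one extremal state

Decay in each pure state does not by itself give uniqueness. We obtain it by rotating two replicas into each other.

Let $\nu$ and $\nu'$ be extremal states on $\mathbb Z^d$. Then $\nu\otimes\nu'$ is an extremal state of the kernel $\mathbf K=K\oplus K$, with two spins per site.

Take a large box $\Delta$ centered at the origin. For $0\le s\le\pi/2$, let $O_s$ be the identity outside $\Delta$ and act inside it by

$$(\phi_x,\phi'_x)\mapsto(\phi_x\cos s-\phi_x'\sin s,\ \phi_x\sin s+\phi_x'\cos s).$$

The kernel $\mathbf K_s=O_s^{T}\mathbf KO_s$ has the same range and spectrum as $\mathbf K$, and its row sums are at most $2M$. The diagonal blocks of its inverse are still $G_{xx}$. So it satisfies Eq. (5). With $C(d,\rho)$ large enough, part 1 applies to it uniformly in $s$ and $\Delta$.

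The kernels $\mathbf K_s$ and $\mathbf K$ differ only on bonds that cross the boundary of $\Delta$. With $\Phi=(\phi,\phi')$, define

$$H_s=\tfrac12\langle\Phi,(\mathbf K_s-\mathbf K)\Phi\rangle,\qquad \nu_s\propto e^{-H_s}\,\nu\otimes\nu' .$$

The function $H_s$ is local. So $\nu_s$ is a Gibbs state for $\mathbf K_s$, and it is tail trivial because it is equivalent to $\nu\otimes\nu'$.

Let $f$ be a smooth local function of the first replica. Part 1 gives

$$\Big|\frac d{ds}\nu_s(f)\Big|=|\operatorname{Cov}_{\nu_s}(f,\partial_sH_s)|\le C(n,K,f)\,|\Delta|^{1/2}\,e^{-c(K)\operatorname{dist}(\operatorname{supp}f,\,\partial\Delta)}.\tag{C3}$$

At $s=0$ we have $\nu_0(f)=\nu(f)$.

At $s=\pi/2$, the map $O_s$ exchanges the replicas in $\Delta$, up to a sign. It therefore preserves the product of spheres and its uniform measure. Condition on the spins outside $\Delta$ and change variables by $O_{\pi/2}$. The conditional partition function is unchanged, so the law of the outside spins is that of $\nu\otimes\nu'$. The conditional law inside becomes that of $\mathbf K$.

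Thus $O_{\pi/2}$ carries $\nu_{\pi/2}$ to $\nu\otimes\nu'$, and $\nu_{\pi/2}(f)=\nu'(f)$.

Integrating Eq. (C3) and letting $\Delta$ grow gives $\nu(f)=\nu'(f)$. Gibbs states exist by compactness, so there is exactly one. This proves Theorem 2. ∎
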